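\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\GM}{GM}
\newcommand{\Hy}{\mathbb H}
\newcommand{\AR}{\mathcal A_R}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Tilt-monotonicity and renormalised area]{A tilt-monotonicity theorem and sharp
renormalised isoperimetric inequalities in $\Hy^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a monotonicity theorem for minimal surfaces of $\Hy^n$ in which the level sets of
a Minkowskian coordinate are replaced by those of the tilt of the tangent plane. It gives
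strict improvements of Nguyen's three upper bounds for the renormalised area, in every
codimension and for every topological type. Up to a multiple of the Euler characteristic,
which has the favourable sign for discs and annuli, his constant $\frac12$ becomes
$\Gamma(3/4)^2/\sqrt{2\pi}=0.599\ldots$, and this value is optimal. We also show that the
dependence on the topology is necessary: among all branched minimal surfaces, the best
constant is exactly $\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

Monotonicity theorems usually sort the points of a minimal submanifold by their position.
This is so for those of Anderson \cite{An}, Nguyen \cite{Ng} and Naff--Zhu \cite{NZ} in
hyperbolic space. In this paper we sort the points of a minimal surface by the direction of
the tangent plane.

By a \emph{complete minimal surface} $\Sigma$ of $\Hy^n$ we mean the interior of a compact
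surface with boundary, minimally immersed with at most finitely many branch points. We
require the immersion to be $C^1$ up to the sphere at infinity $S_\infty$ and to meet it
orthogonally, along a curve $\gamma$. We write $\chi$ for the Euler characteristic, and
$\nabla,\Delta$ for the gradient and Laplacian of $\Sigma$.

Let $\xi$ be a Minkowskian coordinate of one of three types, labelled by $\delta$:
\begin{itemize}
\item \emph{time} ($\delta=-1$): $\xi=\cosh\dist(\cdot,O)$ for a point $O\notin\Sigma$;
\item \emph{null} ($\delta=0$): $\xi=1/x$, where $x$ is the height in a half-space model in
which $\Sigma$ is bounded;
\item \emph{space} ($\delta=+1$): $\xi=\sinh\dist(\cdot,H)$ for a hyperplane $H$ such that
$\Sigma\cup\gamma$ lies strictly on one side of $\overline H$.
\end{itemize}
Let $a=\min_\Sigma\xi>0$, let $L$ be the length of $\gamma$ in the metric
$\xi^{-2}g_{\Hy}$, and let $\delta^+=\max(\delta,0)$. Define on $\Sigma$
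\begin{equation}\label{eq:def}
W=\xi^2+\delta^+,\qquad r=\tfrac12\ln W,\qquad q=1-\frac{|\nabla\xi|^2}{W},\qquad
\tau=\frac{1-q}{1+q}.
\end{equation}
We call $\tau\in[0,1]$ the \emph{tilt}. In the null case it is $0$ where $\Sigma$ is
horizontal and $1$ where $\Sigma$ is vertical. The function $\Delta r$ is positive and will
be our weight. For $0<s<1$, put
\[
M(s)=\int_{\Sigma,\ \tau\le s}\Delta r,\qquad Q(s)=\frac{\sqrt{2s}}{(1-s^2)^{1/4}}.
\]

\begin{theorem}[Tilt-monotonicity]\label{thm:mono}
The functions
\[
\frac{M^2}{Q^2}-2\pi\chi M\qquad\text{and}\qquad \frac MQ-\pi\chi Q
\]
are increasing in $s$.
\end{theorem}

Here and below, increasing means non-decreasing. In \cite{Ng} the model surface is a
gradient tube of $\xi$. Ours is the translation-invariant minimal strip of height $1$ in
the half-space, for which $Q$ is the value of $M$ per unit length of boundary.

The main application concerns the Graham--Witten renormalised area $\AR$ \cite{GW}. Nguyen
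\cite[Theorems 1.5, 1.6]{Ng} deduced from his three monotonicity theorems that
\begin{equation}\label{eq:nguyen}
\AR(\Sigma)+\frac12\Big(a-\frac\delta a\Big)L\le0 .
\end{equation}
The time case contains the inequality $\AR+L\le0$, found independently by Bernstein
\cite{Be} and based on work of Choe and Gulliver \cite{CG}. To our knowledge
\eqref{eq:nguyen} has remained the best bound of this kind.

For a positive function $F$ on $(0,1)$, write $\AM(F)=\int_0^1F$ and
$\GM(F)=\exp\int_0^1\ln F$. Put $h=\pi\max(-\chi,0)$ and
\begin{equation}\label{eq:P}
P=\max\Big\{Q\sqrt{E^2+h^2Q^2}-hQ^2,\ -\delta LQ^2\Big\},
\end{equation}
where $E>0$ is the unique number for which $\GM(P)=aL$. The function $P$ depends only on
$\delta,a,L,\chi$.

\begin{theorem}\label{thm:main}
Every complete minimal surface of $\Hy^n$ satisfies
\begin{equation}\label{eq:main}
\AR(\Sigma)+\frac12\Big(\AM(P)-\frac{\delta^+}{a}L\Big)\le0 .
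\end{equation}
This is always strictly stronger than \eqref{eq:nguyen}, that is,
$\AM(P)-\delta^+L/a>(a-\delta/a)L$.
\end{theorem}

The size of the gain is governed by the constant
\[
\kappa=\AM(Q)=\sqrt{2/\pi}\ \Gamma(3/4)^2=1.19814\ldots
\]

\begin{theorem}\label{thm:linear}
Every complete minimal surface of $\Hy^n$ satisfies
\begin{equation}\label{eq:linear}
\AR(\Sigma)+\frac12\Big(\kappa a-\frac{\delta^+}a\Big)L\le
-\pi\Big(1-\frac{\kappa^2}2\Big)\chi .
\end{equation}
In particular, a minimal disc or annulus of maximal height $x_{\max}$ in the half-space,
whose boundary has Euclidean length $L$, satisfies
\[
\AR(\Sigma)+\frac\kappa2\,\frac{L}{x_{\max}}\le0 .
\]
\end{theorem}

Here $\pi(1-\kappa^2/2)=0.886\ldots$. The best constant in the null case of
\eqref{eq:nguyen} was left undetermined in \cite{Ng}, between $\frac12$ and an upper bound
coming from Mori's annuli \cite{Mo,KZ}. That bound is quoted there as $0.59$, and its exact
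value is $\kappa/2=0.599\ldots$. Nguyen also observed numerically that his annuli in
$\Hy^4$ miss equality in the time case by a factor of about $1.198$. This factor is
$\kappa$. Both ends of his interval turn out to be optimal constants.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For each $\delta$ there are minimal annuli of $\Hy^3$ with $a\to\infty$, $L\to4\pi$
and $-\AR/(aL)\to\kappa/2$. So $\kappa$ cannot be increased on the left of
\eqref{eq:linear}, whatever function of $\chi$ is put on the right.
\item For $\delta=0$, the infimum of $-\AR/(aL)$ over all complete minimal surfaces of
$\Hy^7$ is $\frac12$.
\end{enumerate}
\end{theorem}

The surfaces in the second part may have branch points. We do not know whether the infimum
is also $\frac12$ for embedded surfaces of $\Hy^3$.

The proof of Theorem \ref{thm:mono} combines a Bochner-type inequality with the
Gauss--Bonnet formula. The use of a gradient quantity that is constant on one-dimensional
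solutions goes back to Payne and Philippin \cite{PP}, and the level-set argument is in the
spirit of \cite{St,AMO}. Gauss--Bonnet was applied to $\AR$ by Alexakis and Mazzeo
\cite{AM}. In the null case, an elliptic equation for $\xi^2q$ was recently used by Gursky,
K.~Nguyen and Tyrrell \cite{GNT} to study critical points of $\AR$. To pass to the
renormalised area we show that, in the null case, $-2\AR=\AM(M)$ and $aL\le\GM(M)$. Thus
\eqref{eq:nguyen} follows from the AM--GM inequality, and Theorem \ref{thm:mono} improves
it by keeping $M$ away from the constants.

\section{Minkowskian coordinates on a minimal surface}

Put $V=\xi^2+\delta$. In $\Hy^n$ one has $\hess\xi=\xi g$ and $|d\xi|^2=V$. Let $u$ and $w$
be the lengths of the tangential and normal parts of the ambient gradient of $\xi$ along
$\Sigma$. Then $u^2+w^2=V$, so $w^2\le Wq$. Let $\II$ be the second fundamental form and
$K$ the Gauss curvature. Since $\Sigma$ is minimal,
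\begin{equation}\label{eq:hess}
\hess_\Sigma\xi=\xi g+S,\qquad \operatorname{tr}S=0,\qquad |S|^2\le w^2|\II|^2,\qquad
K=-1-\tfrac12|\II|^2 .
\end{equation}
In particular $\Delta\xi=2\xi>0$, so the level sets and the critical set of $\xi$ have zero
area. Near $\gamma$, the function $1/\xi$ is a defining function of $S_\infty$. Hence $\xi$
is proper on $\Sigma$, and $u^2/V$ and $\tau$ tend to $1$ at infinity.

With $\epsilon=\delta^+/W\in[0,1)$, differentiating \eqref{eq:def} gives
\begin{equation}\label{eq:r}
|\nabla r|^2=(1-\epsilon)(1-q),\qquad \Delta r=1+q-2\epsilon q>0 .
\end{equation}
As $2q\tau\le1-q$, it follows that
\begin{equation}\label{eq:taur}
\tau\Delta r=1-q-2\epsilon q\tau\ge|\nabla r|^2 .
\end{equation}

Branch points cause no difficulty. In a conformal parameter $z$, the $z$-derivative of the
immersion is a power of $z$ times a smooth non-vanishing vector. So the tangent plane, and
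with it $q$ and $\tau$, is smooth across a branch point. The vector fields to which we
apply the divergence theorem are dual to $1$-forms that are smooth there.

We first recall Nguyen's weighted monotonicity theorem \cite[Theorem 3.5]{Ng} in the form
we need. Let
\[
\Theta(t)=\frac2{V(t)}\int_{\xi\le t}\xi=\frac1{V(t)}\int_{\xi=t}u ,
\]
the second expression being valid at regular values. This function is continuous, vanishes
at $a$ and tends to $L$. It is increasing because $\dive(\nabla\xi/V)=2\xi w^2/V^2$. The
same identity and the coarea formula give the push-forwards
\begin{equation}\label{eq:push}
\xi_*\Big(\frac{u^2}V\,dA\Big)=\Theta\,dt,\qquad
\xi_*\Big(\frac{w^2}V\,dA\Big)=\frac{V(t)}{2t}\,d\Theta .
\end{equation}
Adding them, the area $A(t)$ of $\{\xi\le t\}$ is
\[
A(t)=t\,\Theta(t)-\frac12\int_a^t\Big(v-\frac\delta v\Big)d\Theta(v).
\]
We take $\AR=\lim_{t\to\infty}(A(t)-Lt)$ as the definition of the renormalised area. It
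agrees with that of Graham and Witten when $\Sigma$ is $C^2$ up to $\gamma$
\cite[\S4.2]{Ng}. If $\int v\,d\Theta=\infty$, then $\AR=-\infty$ and our upper bounds are
trivial. \emph{When estimating $\AR$ we therefore assume that this integral is finite.}
Then $t(L-\Theta(t))\to0$ and the limit exists. This also proves \eqref{eq:nguyen} for our
class of surfaces.

Let $d\mu=\Delta r\,dA$ and $m(t)=\mu\{\xi\le t\}$. By the divergence theorem and
\eqref{eq:push},
\begin{equation}\label{eq:m}
m(t)=\frac{tV(t)}{W(t)}\,\Theta(t)=Lt+o(1),\qquad
\xi_*\big((1-q)\,dA\big)=m(t)\,\frac{dt}t .
\end{equation}
For $\delta=1$ we also have $\xi_*(2\epsilon q\,dA)=d\Theta/t$, so $\epsilon q$ is
integrable. Since $m(t)-A(t)\to-\AR$,
\begin{equation}\label{eq:AR}
-\AR=\int_\Sigma(q-2\epsilon q).
\end{equation}
In the null case this is the expression of $\AR$ as a Willmore energy from \cite{AM}.

So far only the trace of the Hessian has been used. The next lemma uses the rest of
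\eqref{eq:hess}. Away from the critical set of $\xi$, let $\nu=\nabla\xi/u$ and
\[
Y=(\dive\nu)\nu-\nabla_\nu\nu=\frac{\xi\nabla\xi-S\nabla\xi}{u^2},\qquad Z=Y-\nabla r .
\]
The structure equation of a local orthonormal frame containing $\nu$ reads $\dive Y=-K$.
Also, $Y\cdot\nu$ is the geodesic curvature of the boundary of $\{\xi\le t\}$.

\begin{lemma}\label{lem:bochner}
On the set where $0<q<1$,
\[
Z=\frac{\nabla q+4q\nabla r}{2(1-q)}\qquad\text{and}\qquad \dive\frac Z{\sqrt q}\ge0 .
\]
\end{lemma}

\begin{proof}
Since $u^2=W(1-q)$ and $\xi\nabla\xi=W\nabla r$, the definition of $Z$ says that
\[
S\nabla\xi=W\big(q\nabla r-(1-q)Z\big).
\]
Hence $\nabla q=-2q\nabla r-2S\nabla\xi/W=2(1-q)Z-4q\nabla r$, which is the first claim. As
$S$ is symmetric and trace-free in dimension two,
\[
|S\nabla\xi|^2=\tfrac12|S|^2u^2\le\tfrac12|\II|^2\,W^2q(1-q).
\]
Therefore, by \eqref{eq:r},
\begin{align*}
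\dive Z=\tfrac12|\II|^2-q+2\epsilon q
&\ge\frac{|q\nabla r-(1-q)Z|^2}{q(1-q)}-q+2\epsilon q\\
&=\epsilon q+\frac{1-q}q|Z|^2-2Z\cdot\nabla r
=\epsilon q+\frac{Z\cdot\nabla q}{2q}.
\end{align*}
This means that $\dive(Z/\sqrt q)\ge\epsilon\sqrt q$.
\end{proof}

\section{Monotonicity theorem and comparison of means}

We will use the following elementary properties of $Q$:
\begin{equation}\label{eq:Q}
Q(\tau)^2=\frac{1-q}{\sqrt q},\qquad \frac{Q'}Q=\frac1{2s(1-s^2)},\qquad \GM(Q)=1,\qquad
\AM(Q^2)=2 .
\end{equation}
The value of $\kappa$ comes from the Beta integral $\AM(Q)=2^{-1/2}B(\frac34,\frac34)$.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $s\in(0,1)$ be a regular value of $\tau$ that is not attained at a branch point. By
Sard's theorem almost every $s$ is of this kind. The domain $D=\{\tau\le s\}$ is compact,
and its interior contains all the critical points of $\xi$. In particular $M(s)>0$. Let
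$\mathbf n=-\nabla q/|\nabla q|$ be its outer normal.

Consider on $D$ the vector field
\[
X=\frac Z{\sqrt q}-Y=\frac{(1-q)Y}{q+\sqrt q}-\frac{\nabla r}{\sqrt q}.
\]
It is smooth, because $(1-q)Y=(2\xi\nabla\xi-\frac12\nabla u^2)/W$ is. By Lemma
\ref{lem:bochner}, $\dive X\ge K$ off the critical set of $\xi$, which has zero area. Apply
the divergence theorem to $X$ on $D$, and to $Y$ on $\{\xi\le t\}\setminus D$ for large
$t$. This gives
\[
\int_{\partial D}\frac{Z\cdot\mathbf n}{\sqrt q}
\ge\int_DK+\int_{\partial D}Y\cdot\mathbf n
=\int_{\xi\le t}K+\int_{\xi=t}Y\cdot\nu\ge2\pi\chi .
\]
The last step is Gauss--Bonnet, in which branch points add their orders to $\chi$.

On $\partial D$ the function $q$ is constant, and
$\int_{\partial D}\nabla r\cdot\mathbf n=M$. Inserting the formula for $Z$, we get
$\int_{\partial D}|\nabla q|\le4q(M-\pi\chi Q^2)$. Since $4q\,|d\tau/dq|=2(1-\tau^2)$, this
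is
\begin{equation}\label{eq:flux}
\int_{\partial D}|\nabla\tau|\le2(1-s^2)(M-\pi\chi Q^2).
\end{equation}
On the other hand, the Cauchy--Schwarz inequality, \eqref{eq:taur} and the coarea formula
give
\[
M^2\le\int_{\partial D}|\nabla\tau|\int_{\partial D}\frac{|\nabla r|^2}{|\nabla\tau|}
\le sM'\int_{\partial D}|\nabla\tau| .
\]
Together with \eqref{eq:flux} and \eqref{eq:Q}, this shows that $M>\pi\chi Q^2$ and
\begin{equation}\label{eq:ode}
(M-\pi\chi Q^2)M'\ge M^2\,\frac{Q'}Q .
\end{equation}
So the first function of the theorem has non-negative derivative at $s$. Since
$M^2\ge M^2-(\pi\chi Q^2)^2$, \eqref{eq:ode} also gives $M'\ge(M+\pi\chi Q^2)Q'/Q$, which
says the same of the second function.

Finally, $M$ is increasing, so both functions have locally bounded variation. The one-sided
limits of $M$ are everywhere at least $\pi\chi Q^2$, and in this range both expressions are
increasing in the variable $M$. So the singular parts of their derivatives are non-negative
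too.
\end{proof}

We now relate the distribution $M$ of the tilt to the distribution $m$ of the coordinate.
The tool is the Hardy--Littlewood rearrangement principle \cite{HLP}.

\begin{lemma}\label{lem:rearr}
Let $\Lambda$ be an increasing concave $C^1$ function on $(0,\infty)$, with $y\Lambda'(y)$
bounded near $y=0$. For all $T>a$,
\[
\int_0^1\Lambda(M)\,ds\ge\Lambda(m(T))-\int_a^Tm\,\Lambda'(m)\,\frac{dt}t
+\int_{\xi\le T}2\epsilon q\tau\,\Lambda'(m(\xi))\,dA .
\]
\end{lemma}

\begin{proof}
The function $m(\xi)$ pushes the measure $\mu$ on $\{\xi\le T\}$ forward to Lebesgue
measure on $[0,m(T)]$. The subset where $\tau>s$ has measure at least $m(T)-M(s)$. As
$\Lambda'$ is non-negative and decreasing,
\[
\int_{\xi\le T,\ \tau>s}\Lambda'(m(\xi))\,d\mu\ge\Lambda(m(T))-\Lambda(M(s)).
\]
Integrate over $s\in(0,1)$. The left side becomes
$\int_{\xi\le T}\tau\Lambda'(m(\xi))\,d\mu$, which we evaluate with \eqref{eq:taur} and
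\eqref{eq:m}.
\end{proof}

\begin{proposition}\label{prop:means}
We have $\GM(M)\ge aL$ and
\begin{equation}\label{eq:means}
-2\AR\ge\AM(M)-\GM(M)+\Big(a-\frac{\delta^+}a\Big)L .
\end{equation}
If $\delta\le0$, then moreover $-2\AR=\AM(M)$.
\end{proposition}

\begin{proof}
By Fubini's theorem,
$\AM(M)=\int(1-\tau)\,d\mu=\int_\Sigma\big(2q-2\epsilon q(1-\tau)\big)$. By \eqref{eq:AR}
this is finite, and
\[
-2\AR=\AM(M)-\int_\Sigma2\epsilon q(1+\tau).
\]
Take $\Lambda=\ln$ in Lemma \ref{lem:rearr} and let $T\to\infty$. Since $m(t)\le Lt$,
\[
\GM(M)\ge aL\exp\int_\Sigma\frac{2\epsilon q\tau}{L\xi}
\ge aL+\int_\Sigma2\epsilon q\tau\,\frac a\xi .
\]
If $\delta\le0$, then $\epsilon=0$ and we are done. If $\delta=1$, note that
$1+\tau(1-a/\xi)\le2-a/\xi\le\xi/a$. Hence
\[
\int_\Sigma2\epsilon q\Big(1+\tau-\frac{\tau a}\xi\Big)\le\frac1a\int_\Sigma2\epsilon q\,\xi
=\frac1a\int d\Theta=\frac La,
\]
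and the three displayed formulas give \eqref{eq:means}.
\end{proof}

The last ingredient is a case of the Karlin--Novikoff cut criterion \cite{KN}.

\begin{lemma}[Comparison]\label{lem:cut}
Let $F_1,F_2$ be positive integrable functions on $(0,1)$ with $\GM(F_1)=\GM(F_2)>0$ and
$F_2$ increasing. Suppose that $F_1\le F_2$ on $(0,s_0)$ and $F_1\ge F_2$ on $(s_0,1)$, for
some $s_0\in[0,1]$. Then $\AM(F_1)\ge\AM(F_2)$, with equality only if $F_1=F_2$ almost
everywhere.
\end{lemma}

\begin{proof}
If $s_0$ is $0$ or $1$, the two functions agree almost everywhere. Otherwise let
$\Phi(y)=y-F_2(s_0)\ln y$. This function is strictly decreasing before $F_2(s_0)$ and
strictly increasing after it. So $\Phi(F_1)\ge\Phi(F_2)$ away from $s_0$, strictly where
$F_1\ne F_2$. Now integrate.
\end{proof}

\section{Applications to the renormalised area}

\subsection{Renormalised isoperimetric inequalities}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
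The function $F=M/Q-\pi\chi Q$ is increasing by Theorem \ref{thm:mono}. It is bounded near
$0$ and integrable near $1$. By \eqref{eq:Q} and the AM--GM inequality,
\[
\GM(M)=\GM(M/Q)\le\AM(F)+\pi\chi\kappa .
\]
Chebyshev's inequality for the increasing functions $Q$ and $F$ then gives
\[
\AM(M)=\AM(QF)+2\pi\chi\ge\kappa\AM(F)+2\pi\chi\ge\kappa\GM(M)+\pi(2-\kappa^2)\chi .
\]
So $\AM(M)-\GM(M)\ge(\kappa-1)aL+\pi(2-\kappa^2)\chi$. Substitute this into
\eqref{eq:means}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first entry in \eqref{eq:P} is
\[
M_E=\frac{E^2Q}{\sqrt{E^2+h^2Q^2}+hQ},
\]
the positive solution $y$ of $y^2/Q^2+2hy=E^2$. It is strictly increasing in $s$ and in
$E$. As $E$ runs over $(0,\infty)$, the mean $\GM(P)$ increases strictly and continuously
to $\infty$. It starts from $0$ if $\delta\ge0$, and from $L<aL$ if $\delta=-1$. So $E$ is
well defined.

Since $M$ is increasing and $h\ge-\pi\chi$, Theorem \ref{thm:mono} shows that
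$M^2/Q^2+2hM$ is increasing. The same holds with $M$ replaced by $cM$, for $0<c\le1$.
Consequently:
\begin{itemize}
\item[($*$)] for each $c\in(0,1]$ there is a point of $[0,1]$ before which $cM\le M_E$ and
after which $cM\ge M_E$.
\end{itemize}

\emph{Null and space coordinates.} Here $P=M_E$. Take $c=aL/\GM(M)\le1$. By ($*$) and Lemma
\ref{lem:cut},
\[
\AM(M)-\GM(M)\ge\AM(cM)-\GM(cM)\ge\AM(P)-aL .
\]
With \eqref{eq:means} this is \eqref{eq:main}. As $P$ is not constant,
$\AM(P)>\GM(P)=aL$.

\emph{Time coordinates.} Now $a>1$ and $-2\AR=\AM(M)$. We must show that
\[
\AM(M)\ge\AM(P)>(a+1/a)L .
\]
For $t\ge1$ put $B_t=\max(t-1/t,\,Q^2)$. The two entries agree at $s=(t^2-1)/(t^2+1)$.
Differentiating in $t$, and using \eqref{eq:Q} at $t=1$, we find
\begin{equation}\label{eq:B}
\AM(B_t)=t+1/t,\qquad \GM(B_t)=t .
\end{equation}
The function $P$ increases from $0$ and satisfies $P\ge LQ^2$. So $P<LB_a$ until $P$
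reaches $L(a-1/a)$, and $P\ge LB_a$ afterwards. Lemma \ref{lem:cut} gives
$\AM(P)>(a+1/a)L$.

The ratio $M_E/Q^2$ decreases from $\infty$ to $0$. Hence there is $s_1\in(0,1)$ such that
$P=M_E$ on $(0,s_1]$ and $P=LQ^2$ on $[s_1,1)$. Write $m_1=P(s_1)=L(t_1-1/t_1)$ with
$t_1>1$. Since $P\le LB_{t_1}$, we have $a\le t_1$. Define
\[
\Lambda(y)=m_1+m_1\ln(y/m_1)\quad\text{for }y\le m_1,\qquad
\Lambda(y)=y\quad\text{for }y\ge m_1 .
\]
We claim that
\begin{equation}\label{eq:two}
\int_0^1\Lambda(M)\ge\int_0^1\Lambda(P)\qquad\text{and}\qquad
\int_{s_1}^1M\ge\int_{s_1}^1P .
\end{equation}

For the first inequality, use Lemma \ref{lem:rearr}. We have $y\Lambda'(y)=\max(m_1,y)$,
and $m(t)\le L(t-1/t)$ by \eqref{eq:m}. So
\[
\int_0^1\Lambda(M)\ge\lim_{T\to\infty}\Big(m(T)-m_1\ln\frac{t_1}a
-L\int_{t_1}^T(1-t^{-2})\,dt\Big)=L\Big(t_1+\frac1{t_1}\Big)-m_1\ln\frac{t_1}a .
\]
The right side equals $\int_0^1\Lambda(P)$ by \eqref{eq:B}, because
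$\Lambda(P)=LB_{t_1}+m_1\ln\big(P/(LB_{t_1})\big)$.

For the second, Fubini's theorem gives $\int_{s_1}^1M=\int_\Sigma f(q)$, where
$f(q)=\min\{2q,(1-s_1)(1+q)\}$. This function is concave, and
$q=\frac{u^2}V\,\xi^{-2}+\frac{w^2}V$ is a convex combination of $\xi^{-2}$ and $1$. By
\eqref{eq:push},
\[
\int_\Sigma f(q)\ge\int_a^\infty\Big[\int_t^\infty f(v^{-2})\,dv
+(1-s_1)\Big(t-\frac1t\Big)\Big]d\Theta(t).
\]
The bracket has derivative $(1-s_1)(1+t^{-2})-f(t^{-2})\ge0$, so it is at least its value
at $t=1$. With $s=(v^2-1)/(v^2+1)$, that value is
$\int_0^1(1-\max(s,s_1))\,d(Q^2)=\int_{s_1}^1Q^2$. Since $d\Theta$ has total mass $L$, this
proves \eqref{eq:two}.

By ($*$) there is $s_0\in[0,s_1]$ with $M\le P$ on $(0,s_0)$ and $M\ge P$ on $(s_0,s_1)$.
Let $\theta=P(s_0)/m_1\in[0,1]$, where $P(0)=0$, and let $\Phi(y)=y-\theta\Lambda(y)$. This
function decreases before $P(s_0)$ and increases after it. Hence $\Phi(M)\ge\Phi(P)$ almost
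everywhere on $(0,s_1)$. On $(s_1,1)$ we have $\Phi(P)=(1-\theta)P$, while
$\Phi(M)\ge(1-\theta)M$ because $\Lambda(y)\le y$. The second inequality of \eqref{eq:two}
now gives $\int_0^1\Phi(M)\ge\int_0^1\Phi(P)$. Adding $\theta$ times the first gives
$\AM(M)\ge\AM(P)$.
\end{proof}

When $\chi\ge0$, the number $E$ is explicit. If $\delta\ge0$, then $P=aLQ$. If $\delta=-1$,
then $P=LQ\sqrt{B_{a^2}}$ by \eqref{eq:B}. So a minimal disc or annulus at distance $d>0$
from $O$ satisfies, with $a=\cosh d$,
\[
\AR(\Sigma)+\frac L2\int_0^1\max\Big\{\sqrt{a^2-a^{-2}}\;Q,\ Q^2\Big\}\,ds\le0 .
\]

\subsection{Minimal annuli}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
We use Mori's catenoids \cite{Mo}, whose renormalised area was computed in \cite{KZ}.
Parametrise the hyperboloid $\Hy^3$ by
\[
(\xi_0,\xi_1,\xi_2+i\xi_3)=\big(\rho\cosh\phi,\ \rho\sinh\phi,\ \sqrt{\rho^2-1}\,e^{i\theta}\big).
\]
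A surface $\phi=\phi(\rho)$ has area element
$\sqrt{1+\rho^2(\rho^2-1)\phi'^2}\,d\rho\,d\theta$. It is therefore minimal when
\[
\phi(\rho)=\pm\int_{\rho_0}^\rho\sqrt{\frac k{1-k}}\,\frac{d\rho}{\rho\sqrt{\rho^2-1}},
\qquad k=\frac{\rho_0^2(\rho_0^2-1)}{\rho^2(\rho^2-1)}\le\Big(\frac{\rho_0}\rho\Big)^4 .
\]
The two signs together form a complete annulus, with area element
$(1-k)^{-1/2}d\rho\,d\theta$.

The coordinate $\xi=\xi_0+\sqrt{1+\delta}\,\xi_1$ has type $\delta$. As $\rho_0\to\infty$
we have $\sup|\phi|=O(1/\rho_0)$, so $\xi/\rho\to1$ uniformly on the annulus. Hence
$a/\rho_0\to1$ and $L\to4\pi$. On each end $\xi/\rho$ is constant up to $O(\rho^{-3})$, so
$\AR$ can be computed by truncating in $\rho$. By dominated convergence,
\begin{align*}
\frac{-\AR}{4\pi\rho_0}
&=1-\frac1{\rho_0}\int_{\rho_0}^\infty\Big(\frac1{\sqrt{1-k}}-1\Big)d\rho\\
&\longrightarrow1-\int_1^\infty\Big(\frac{v^2}{\sqrt{v^4-1}}-1\Big)dv
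=\int_1^\infty\frac{dv}{v^2\sqrt{v^4-1}} .
\end{align*}
The last equality uses $(\sqrt{v^4-1}/v)'=(v^2+v^{-2})/\sqrt{v^4-1}$. The last integral is
$\frac14B(\frac34,\frac12)=\kappa/2$.
\end{proof}

For Nguyen's annuli in $\Hy^4$, the formula in \cite[\S4.4]{Ng} is the same integral with
$\rho_0=a$ and $k=(a^2-1)^2/(\rho^2-1)^2$. The limit is unchanged, which identifies his
factor $1.198$.

\subsection{Minimising surfaces of large topology}

To approach equality in the null case of \eqref{eq:nguyen}, a surface should be almost
horizontal near its top and almost vertical elsewhere. We obtain such surfaces by filling
many closed curves tangent to the Reeb field of the standard contact form of a flat
$3$-torus.

Besides the basic theory of currents and Allard's regularity theorem \cite{Si}, we use the
theorem of Chang \cite{Ch}, completed by De Lellis, Spadaro and Spolaor \cite{DSS}: away
from its boundary, a locally area-minimising $2$-dimensional integral current in a smooth
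Riemannian manifold is locally a finite sum of branched minimal discs with integer
multiplicities. Steps 3 and 5 follow the usual scheme for the asymptotic Plateau problem
\cite{An,Li,JX}. We give the details because our currents minimise only among invariant
competitors.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
The infimum is at least $\frac12$ by \eqref{eq:nguyen}. For the converse, write
$\Hy^7=\{(z,x)\in\mathbb C^3\times(0,\infty)\}$ and $\xi=1/x$, and fix $\eta\in(0,1)$. We
will choose, in this order, a large integer $N$, a small $\sigma<\eta$ with
$2\pi/\sigma\in\mathbb N$, and a large integer $R$. The letter $C$ denotes absolute
constants, and $\dist$ denotes the Euclidean distance.

\emph{Step 1: a lattice polygon.} Let $\Pi$ be the convex hull of the points of
$\mathbb Z^2$ of norm at most $N$, and let $p$ be its perimeter. The support function of
$\Pi$ lies between $N-\sqrt2$ and $N$. In each irrational direction its difference from $N$
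tends to $0$ as $N\to\infty$. Indeed, a cap of fixed depth of the disc contains longer and
longer rectangles of fixed width, and these eventually contain lattice points by
Kronecker's theorem. The perimeter is the integral of the support function, so
$2\pi N-p\to0$.

\emph{Step 2: the boundary.} Let $\mathcal T=\{|z_1|=|z_2|=|z_3|=R\}$, with flat
coordinates $y_j=R\arg z_j$, and let
\[
\alpha=\cos y_3\,dy_1+\sin y_3\,dy_2 .
\]
Let $G$ be the finite group of rotations of $\mathbb C^3$ that translate $y$ by
$\sigma\mathbb Z\times\sigma\mathbb Z\times2\pi\mathbb Z$. Orient $\partial\Pi$
counterclockwise. For each edge vector $b=|b|(\cos\vartheta,\sin\vartheta)$, draw in the
$2$-torus $\{y_3=\vartheta\}$ of $\mathcal T/G$ disjoint closed geodesics of direction $b$
and total homology class $b$. Let $\gamma\subset\mathcal T$ be the preimage of all these
curves. It is an embedded oriented link, of length
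\[
L=\int_\gamma\alpha=|G|\,\sigma p .
\]

Between the levels $\vartheta$ of two consecutive edges, take the cylinder over closed
geodesics whose class is the common vertex. These cylinders have total area at most
$2\pi N\sigma$. At each level the remaining cycle is null-homologous in a $2$-torus of side
$\sigma$. By scaling, these cycles bound chains of total area at most $C_N\sigma^2$. Thus
$\gamma$ bounds a $G$-invariant integral chain in $\mathcal T$ of area at most
\[
L+|G|\,\sigma e,\qquad\text{where } e=2\pi N-p+C_N\sigma .
\]
By Step 1 we can make $e$ as small as we wish. In particular we assume $e\le p$.

\emph{Step 3: truncated problems.} For large $t$, let $T_t$ minimise the hyperbolic mass
$\mathbf M$ among $G$-invariant integral currents with boundary $\gamma\times\{1/t\}$. The
retraction onto the convex hull of this boundary is equivariant and $1$-Lipschitz, so a
minimiser exists and can be taken in the hull. Averaging vector fields over $G$ shows that
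it is stationary away from its boundary. One competitor is the vertical wall up to $x=2$,
closed by the chain of Step 2 at that height. Hence
\begin{equation}\label{eq:mass}
\mathbf M(T_t)\le L\big(t-\tfrac14\big)+\tfrac14|G|\,\sigma e\le Lt .
\end{equation}

The hull lies in $\{x\ge1/t\}$ and avoids every open half-ball whose base misses $\gamma$.
So $\dist(z,\gamma)\le x$ on the hull. Using balls of radius $R$ tangent to $\mathcal T$,
and small balls tangent to $\gamma$, we also get there
\begin{equation}\label{eq:hull}
\dist(z,\mathcal T)\le x^2/R\quad(x<R),\qquad \dist(z,\gamma)\le C_\gamma x^2 .
\end{equation}
The weighted monotonicity theorem holds for stationary currents \cite[\S3]{Ng}: the
function $v^{-2}\int_{\xi\le v}\xi\,d\|T_t\|$ is increasing for $v<t$. With \eqref{eq:mass}
and an integration by parts, it gives
\begin{equation}\label{eq:local}
\int_{\xi\le v}\xi\,d\|T_t\|\le Lv^2\quad(v\le t),\qquad \int_{x\le7}x^2\,d\|T_t\|\le CL .
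\end{equation}

\emph{Step 4: calibration and height bound.} Fix a $C^1$ function $f(\xi)$ that equals
$\xi-\frac14$ for $\xi\ge\frac12$, vanishes for $\xi\le\frac17$, and satisfies
$0\le f<\xi^2$ and $0\le f'<1$ for $0<\xi<\frac12$. For instance, on $(0,\frac12)$ take the
positive part of $\xi^2-\frac14(\xi-\frac12)^2$ and smooth its corner at $\xi=\frac16$. On
$\mathcal T\times(0,\infty)$, the two terms of
\[
\Omega=d(f\alpha)=f'\,d\xi\wedge\alpha+f\,dy_3\wedge(-\sin y_3\,dy_1+\cos y_3\,dy_2)
\]
live on orthogonal planes. So the comass of $\Omega$ is $\lambda=\max(f',f/\xi^2)$, which
equals $1$ for $x\le2$ and is less than $1$ for $x>2$.

Extend $f\alpha$ and $\Omega$ to a neighbourhood of the hull, by nearest-point projection
to $\mathcal T$ for $x\le7$ and by zero for $x\ge7$. By \eqref{eq:hull}, the comass on the
hull is at most $\lambda+Cx^2/R^2$. Stokes' theorem gives $T_t(\Omega)=L(t-\frac14)$. From
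\eqref{eq:mass} and \eqref{eq:local} we obtain
\begin{equation}\label{eq:excess}
\int(1-\lambda)\,d\|T_t\|\le|G|\,\sigma\Big(\frac e4+\frac{Cp}{R^2}\Big).
\end{equation}

Suppose that the support of $T_t$ has a point with $x\ge2+3\eta$. Then it meets every level
$x\in[2+2\eta,2+3\eta]$. Otherwise its part above that level would be a non-zero compactly
supported stationary varifold, which $\hess\xi=\xi g$ forbids. Choose at least
$\eta/\sigma$ points of the support in this range, with heights spaced by $\sigma$.

For $R$ large, each non-trivial element of $G$ moves every point of the hull with $x\le7$
by more than $\sigma/2$. So the Euclidean balls of radius $\sigma/4$ about the chosen
points, together with all their $G$-translates, are disjoint. Each carries mass at least
$\sigma^2/C$, by the monotonicity formula, and lies in $\{x\ge2+\eta\}$. The left side of
\eqref{eq:excess} is therefore at least $c_\eta|G|\sigma$, where $c_\eta>0$ depends only on
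$\eta$. We choose $N,\sigma,R$ so that $e/4+Cp/R^2<c_\eta$. This is a contradiction, so
every $T_t$ lies in $\{x\le2+3\eta\}$.

\emph{Step 5: the limit.} In the part of the hull with $x\le7$, a modification of $T_t$
inside a ball of radius $\sigma/4$ can be repeated in the disjoint translates of that ball.
So $T_t$ is area-minimising in such balls. By \eqref{eq:local}, a subsequence converges,
together with its mass measure, to a locally area-minimising cycle $T$ of $\Hy^7$. It lies
in $\{x\le2+3\eta\}$ and satisfies \eqref{eq:hull} and \eqref{eq:local}. By Chang's theorem
it is a branched minimal surface.

To describe $T$ at infinity, fix a small $x_1$ and let $\varpi$ be the horizontal
nearest-point projection onto the wall $\gamma\times(0,x_1)$. By \eqref{eq:hull}, on the
supports it moves points by a hyperbolic distance $O(x)$ and multiplies areas by at most
$J=1+C'_\gamma x^2$. By the constancy theorem, it maps the part of $T_t$ below $x_1$ onto
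the wall above $1/t$, with multiplicity one. Hence $\varpi_*(J\|T_t\|)$ dominates the area
measure of that part of the wall. By \eqref{eq:mass} and \eqref{eq:local}, the difference
has total mass bounded independently of $t$. In the limit, $\varpi_*(J\|T\|)$ is the area
measure of the wall plus a finite non-negative measure.

Now take hyperbolic unit balls whose centres lie in the support of $T$ and tend to
$S_\infty$. By the above, the mass of $T$ in them is at most the area of a totally geodesic
unit disc plus $o(1)$. The distance of the support from the wall also tends to zero. By
Allard's theorem, near $S_\infty$ the current $T$ is a single graph over the wall, with
multiplicity one and with gradient tending to zero. So it is $C^1$ up to $\gamma$ and meets
$S_\infty$ orthogonally. Thus $T$ is a complete minimal surface $\Sigma$ in our sense, with
$a\ge1/(2+3\eta)$.

\emph{Step 6: the renormalised area.} The curve $\Sigma\cap\{\xi=t\}$ is a graph over
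$\gamma$ of Euclidean size $O(t^{-2})$ and bounded slope. By Stokes' theorem, the integral
of $\alpha$ over it is $L+O(t^{-2})$. The comass bound and \eqref{eq:local} give
\[
A(t)\ge\int_{\Sigma,\ \xi\le t}\Omega-\frac{CL}{R^2}
=L\Big(t-\frac14\Big)-\frac{CL}{R^2}+O(t^{-1}).
\]
Therefore
\[
\frac{-\AR(\Sigma)}{aL}\le(2+3\eta)\Big(\frac14+\frac C{R^2}\Big),
\]
which is arbitrarily close to $\frac12$ for $\eta$ small and $R$ large.
\end{proof}

\end{document}
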